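\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[The Existence Problem for Order Bases]{The Existence Problem for Order Bases and the Transfinite Fatou Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\cat}{{}^\smallfrown}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We ask which Banach lattices are spanned by an order basis, that is, by a sequence in which every vector has a unique order convergent expansion. It is known that such a sequence must be a Schauder basis satisfying a maximal inequality.

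Suppose that order convergence in a separable Banach lattice $X$ is analytic or, equivalently, that $X$ is $\alpha$-Fatou for some countable $\alpha$. We prove that $X$ is spanned by an order basis if and only if it has a Schauder basis satisfying the maximal inequality and its order convergence is dominated almost everywhere convergence for some measure. The definability hypothesis cannot be dropped: we construct a lattice that is spanned by an order basis and has no non-zero order continuous functional.

We also solve the existence problem for spaces of continuous functions. Every separable $C(K)$ has an order basis, but it is spanned by one exactly when the isolated points of $K$ are dense. Thus $C[0,1]$ has order bases and none of them has dense span.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the existence of bases for order convergence. Our aim is to identify the Banach lattices that are spanned by such a basis, and to show that the answer depends in an essential way on the descriptive complexity of order convergence.

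Throughout, $X$ is a real, separable, infinite-dimensional Banach lattice and $\N=\{1,2,\ldots\}$. We write $z_m\downarrow0$ if $(z_m)$ decreases and has infimum $0$. Two modes of convergence will be used.
\begin{itemize}
\item A sequence $(x_n)$ \emph{order converges} to $x$ if there is $z_m\downarrow0$ such that, for each $m$, we have $|x_n-x|\le z_m$ for all large $n$.
\item It \emph{converges uniformly} to $x$ if one can take $z_m=z/m$ for some $z\ge0$.
\end{itemize}
The first is usually called $\sigma$-order convergence. By separability, it agrees with the order convergence defined through nets \cite[Proposition 2.4]{ARTT}. A sequence $(e_n)$ is an \emph{order basis}, respectively a \emph{uniform basis}, if every $x\in X$ has a unique expansion $\sum_na_ne_n$ that converges to $x$ in the corresponding sense. It \emph{spans} $X$ if its norm closed linear span is $X$. Uniform bases always span, whereas the unit vectors form an order basis for $c$ that does not.

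Order bases were introduced by Gumenchuk, Karlova and Popov \cite{GKP}, and two facts now govern their theory. First, by \cite[Theorem 2.1]{TT} and \cite[Corollary 1.3]{ARTT}, the uniform bases are exactly the Schauder bases that satisfy a \emph{maximal inequality}
\begin{equation}\label{eq:max}
\Big\lVert\bigvee_{m=1}^N\Big|\sum_{n=1}^ma_ne_n\Big|\Big\rVert\le C\Big\lVert\sum_{n=1}^Na_ne_n\Big\rVert .
\end{equation}
Secondly, every order basis that spans $X$ is a uniform basis. Avil\'es, Rosendal, Taylor and Tradacete proved this under analytic determinacy in \cite{ARTT} and recently in ZFC \cite[Theorem A]{MOC}. Consequently, the spanning order bases are the uniform bases that have no \emph{null series}, by which we mean a series $\sum_na_ne_n$, with coefficients not all zero, that order converges to $0$.

In an order continuous lattice, a Schauder basis has no null series and only \eqref{eq:max} matters. For instance, the Haar system is an order basis for $L_p$ when $1<p<\infty$, while $L_1$ has no order basis \cite{GKP,ARTT}. In $C[0,1]$, on the other hand, \eqref{eq:max} holds for every Schauder basis, yet the Faber--Schauder system has null series \cite{TT}. This leaves the following question.
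\begin{quote}
When can null series be avoided by a better choice of basis, and when are they forced by the lattice itself?
\end{quote}

The answer involves the coanalytic set
$$
X_{\downarrow0}=\big\{(z_m)\in X^\N\;\big|\;z_m\downarrow0\big\}.
$$
Motivated by the continuity problem for order bases, the same four authors introduced in \cite{HOF} a hierarchy of \emph{$\alpha$-Fatou} properties. They proved that $X$ is $\alpha$-Fatou for some $\alpha<\om_1$ if and only if $X_{\downarrow0}$ is Borel, and if and only if order convergence in $X$ is analytic \cite[Theorem 1.1]{HOF}. This class contains all lattices with the Fatou property and all lattices with a countable $\pi$-basis. In \cite{MOC} they found a lattice for which $X_{\downarrow0}$ is complete coanalytic. Their ZFC theorem shows that the hierarchy is not needed for the continuity of coordinates. We shall see that it does matter for the existence of bases.

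Say that $X$ is of \emph{measure type} if it carries a strictly positive functional $\mu$ such that $\mu(z_m)\to0$ whenever $z_m\downarrow0$. This means precisely that order convergence in $X$ is dominated almost everywhere convergence for some measure (Proposition~\ref{prop:ae}).

\begin{thm}\label{thm:main}
For a separable Banach lattice $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is spanned by an order basis and is $\alpha$-Fatou for some $\alpha<\om_1$,
\item $X$ is spanned by an order basis and $X_{\downarrow0}$ is not complete coanalytic,
\item $X$ has a uniform basis and is of measure type.
\end{enumerate}
\end{thm}

So, at every level of the Fatou hierarchy, the existence of a spanning order basis splits into a norm inequality and the existence of a measure. Moreover, in a lattice spanned by an order basis, order convergence is either given by a measure or fails to be analytic.

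Recall that a \emph{$\pi$-basis} is a set of vectors $b>0$ such that every $x>0$ dominates one of them, and that $X$ is \emph{atomic} if every $x>0$ dominates an atom.

\begin{cor}\label{cor:pi}
A separable Banach lattice with a countable $\pi$-basis is spanned by an order basis if and only if it has a uniform basis and is atomic.
\end{cor}

Our second theorem shows that, beyond the hierarchy, order bases need no measure at all. It also shows that the coordinate functionals of an order basis, although norm continuous, may all fail to be order continuous.

\begin{thm}\label{thm:tree}
There is a separable AM-space that is spanned by an order basis and has no non-zero $\sigma$-order continuous functional.
\end{thm}

For spaces of continuous functions, we settle the existence problem both with and without the spanning requirement.

\begin{thm}\label{thm:CK}
Let $K$ be an infinite compact metrizable space. Then $C(K)$ has an order basis. It is spanned by an order basis if and only if the isolated points of $K$ are dense.
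\end{thm}

A sequence in $C(K)$ is order null exactly when it is bounded and tends to $0$ pointwise on a comeagre set \cite{BT}. Hence \emph{every} Schauder basis of $C[0,1]$ admits a non-trivial series with uniformly bounded partial sums that converges to $0$ on a comeagre set. This is a Baire category counterpart of Menshov's trigonometric null series \cite{Menshov}. For almost everywhere convergence, Kashin \cite{Kashin} constructed a complete orthonormal system without null series, and our existence results are in that spirit.

We do not characterize the lattices that have a uniform basis, nor do we decide which lattices outside the hierarchy are spanned by an order basis.


\section{Lattices of measure type}

Let $\NN$ be the set of all $\phi\in X^*$ such that $\phi(x_n)\to0$ for every order null sequence $(x_n)$. Since such sequences are bounded, $\NN$ is a norm closed subspace of $X^*$. Its positive elements are the positive $\sigma$-order continuous functionals.

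For a positive functional $\phi$ and $d\in X^+$, the formula
$$
\phi_d(x)=\sup_k\phi(x\wedge kd)\qquad(x\ge0)
$$
defines a linear functional with $0\le\phi_d\le\phi$. It agrees with $\phi$ on the ideal generated by $d$ and vanishes on all vectors disjoint from $d$. We also note that, for $f,h\in X^+$ and $k\in\N$,
\begin{equation}\label{eq:disj}
0\le y\le(f-kh)^+\quad\Rightarrow\quad y\wedge h\le f/k,
\end{equation}
because such a $y$ is disjoint from $(h-f/k)^+$.

\begin{prop}\label{prop:ae}
The lattice $X$ is of measure type if and only if it can be identified with a vector sublattice of $L_1(\nu)$, for a finite measure $\nu$, in such a way that a sequence is order null in $X$ exactly when it is order bounded in $X$ and tends to $0$ almost everywhere. In this case, $X_{\downarrow0}$ is Borel.
\end{prop}

\begin{proof}
Given such an identification, integration is a strictly positive element of $\NN$.

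Conversely, let $\mu\in\NN$ be strictly positive. By Kakutani's theorem and separability, the completion of $X$ in the norm $\mu(|x|)$ is $L_1(\nu)$ for a finite measure $\nu$. Let $A\subseteq X$ be downward directed with infimum $0$ and let $(a_i)$ be dense in $A$. Then $a_1\wedge\dots\wedge a_m\downarrow0$, so $\inf_{a\in A}\mu(a)=0$ and $A$ has infimum $0$ in $L_1(\nu)$. Thus $X$ is a regular sublattice of $L_1(\nu)$. By \cite[Theorem 3.2]{GTX}, a sequence in a regular sublattice is unbounded order null there if and only if it is so in the ambient lattice. In $L_1(\nu)$ this means convergence to $0$ almost everywhere, and for sequences that are order bounded in $X$ it means order convergence to $0$ in $X$.

Finally, $X_{\downarrow0}$ consists of the decreasing positive sequences with $\mu(z_m)\to0$.
\end{proof}

The next lemma provides a copy of $c_0$ that is complemented by means of functionals in $\NN$.

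\begin{lemme}\label{lem:c0}
Suppose that $X$ is of measure type. Then $\NN$ separates the points of $X$ and one of the following holds.
\begin{enumerate}
\item Every order null sequence in $X$ is norm null.
\item There are $v\in X^+$, disjoint vectors $0<d_j\le v$ and a weak$^*$ null sequence $(\beta_j)$ in $\NN$ such that $\beta_j(d_i)=\delta_{ij}$.
\end{enumerate}
\end{lemme}

\begin{proof}
Fix a strictly positive $\mu\in\NN$. If $x^+\neq0$, then $\mu_{x^+}\in\NN$ and $\mu_{x^+}(x)>0$. So $\NN$ separates points. Set
$$
p(x)=\inf_{\eps>0}\;\sup\big\{\norm h\;\big|\;0\le h\le|x|\;\&\;\mu(h)\le\eps\big\}.
$$
By the Riesz decomposition property, $p$ is a lattice seminorm. As $p\le\norm\cdot$, its kernel $I$ is a closed ideal. If $I=X$, then (1) holds. So assume that $I\ne X$.

We first show that $I$ is order dense. Let $f>0$ and let $(x_j)$ be a sequence in $[0,f]$ all of whose tails are dense in $[0,f]$. Pick $0\le h_j\le x_j$ with
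$$
\norm{h_j}\ge p(x_j)/2\qquad\&\qquad j\mu(h_j)\le2^{-j-1}\mu(f).
$$
The vectors $f_k=\big(f-\sum_{j\le k}jh_j\big)^+$ decrease and satisfy $\mu(f_k)\ge\mu(f)/2$. They therefore have a lower bound $0<y\le f$. By \eqref{eq:disj},
$$
h_j=y\wedge h_j+(h_j-y)^+\le f/j+|x_j-y|.
$$
Passing to a subsequence along which $x_j\to y$, we obtain $p(y)=0$, as required.

Now fix $v\in X^+\setminus I$. The upward directed set $[0,v]\cap I$ has supremum $v$. It is not a Cauchy net, since otherwise $v\in I$. Taking successive differences of an increasing sequence, we find $h_n\in I^+$ with $\inf_n\norm{h_n}>0$ and $h_1+\dots+h_n\le v$ for all $n$. Then $\mu(h_n)\to0$, and so $\norm{h_n\wedge w}\to0$ for each $w\in I^+$. After passing to a subsequence, we may assume that $\norm{h_n\wedge2^n\sum_{i<n}h_i}\to0$. Following a standard disjointification, put
$$
d_n=\Big(h_n-2^n\sum_{i<n}h_i-2^{-n}v\Big)^+\in I.
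$$
Then $\norm{h_n-d_n}\to0$. For $m>n$, we have $2^{-m}d_m\le(2^{-n}v-h_n)^+$ and $d_n\le(h_n-2^{-n}v)^+$, so the $d_n$ are disjoint. Discarding finitely many terms, we have $\inf_n\norm{d_n}>0$.

Next, $\phi_d\in\NN$ whenever $\phi\ge0$ and $d\in I^+$. Indeed, if $z_m\downarrow0$, then
$$
\phi_d(z_m)\le\phi(z_m\wedge kd)+\big(\phi_d(z_1)-\phi(z_1\wedge kd)\big).
$$
The bracket is small for large $k$, while $\norm{z_m\wedge kd}\to0$ for fixed $k$ because $p(kd)=0$. Applying this to positive norming functionals of the $d_n$, we get a bounded sequence $(\gamma_n)$ in $\NN$ with $\gamma_n(d_i)=\delta_{in}$. We may suppose that it is weak$^*$ convergent. Then the vectors $d_{2j}$ and the functionals $\gamma_{2j}-\gamma_{2j-1}$ witness (2).
\end{proof}


\section{Construction of null series}

Definability enters only through the following selection principle. Its proof is a Hurewicz type reduction from well-founded trees, as is that of \cite[Theorem B]{MOC}. It is modelled on the link between definability of a $\sigma$-ideal and the absence of dominating reals \cite{Zapletal}. For $s\in\N^{<\N}$, let $|s|$ be the length of $s$ and $[s]\subseteq\N^\N$ the set of its infinite extensions.

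\begin{lemme}\label{lem:generic}
Suppose that $X_{\downarrow0}$ is not complete coanalytic. Let $(y_s)_{s\in\N^{<\N}}$ be positive vectors such that $y_t\le y_s$ whenever $s\subseteq t$, and such that every $s$ has an extension $t$ with $y_{t\cat m}\downarrow0$ as $m\to\infty$. Then
$$
G=\big\{b\in\N^\N\;\big|\;y_{b|k}\downarrow0\text{ as }k\to\infty\big\}
$$
is comeagre.
\end{lemme}

\begin{proof}
The set $G$ is coanalytic and so has the Baire property. If it is not comeagre, there are $s_0$ and dense open sets $O_0,O_1,\ldots$ such that $G$ is disjoint from $[s_0]\cap\bigcap_kO_k$. Recursively choose strings $t(\sigma)\supseteq s_0$, for $\sigma\in\N^{<\N}$, so that
$$
[t(\sigma)]\subseteq O_{|\sigma|},\qquad y_{t(\sigma)\cat m}\downarrow0,\qquad t(\sigma\cat m)\supseteq t(\sigma)\cat m.
$$
Put $z_{\sigma\cat m}=y_{t(\sigma)\cat m}$. These vectors decrease along extensions, and $z_{\sigma\c at m}\downarrow0$ for each $\sigma$. For each $\beta\in\N^\N$, the point $\bigcup_kt(\beta|k)$ lies outside $G$, so the sequence $(z_{\beta|k})_{k\ge1}$ has a lower bound $>0$.

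Let $T$ be a tree of strictly increasing finite sequences. For $\sigma\in T$ and $n>\max\sigma$, where $\max\emptyset=0$, define the finite supremum
$$
w_n^\sigma=\bigvee\big\{z_{\tau\cat n}\;\big|\;\sigma\subseteq\tau\in T\;\&\;\max\tau<n\big\}.
$$
This decreases with $n$. Indeed, a term $z_{\tau\cat(n+1)}$ of $w_{n+1}^\sigma$ is below $z_{\tau\cat n}$ if $\max\tau<n$, and is below $z_{\tau'\cat n}$ if $\tau=\tau'\cat n$. Also, the map $T\mapsto(w_n^\emptyset)_n$ is continuous.

Suppose that $T$ has an infinite branch $\beta$. Given $n$, let $k$ be least with $\beta_{k+1}\ge n$. Then $w_n^\emptyset\ge z_{(\beta|k)\cat n}\ge z_{\beta|(k+1)}$. Hence $(w_n^\emptyset)$ has a lower bound $>0$.

Suppose instead that $T$ is well-founded. We show by induction on the rank of $\sigma\in T$ that $w_n^\sigma\downarrow0$. For $n\ge m>\max\sigma$,
$$
w_n^\sigma\le z_{\sigma\cat m}+\sum_{j<m,\;\sigma\cat j\in T}w_n^{\sigma\cat j}.
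$$
By the inductive hypothesis, the finite sum decreases to $0$ as $n\to\infty$. So any lower bound of $(w_n^\sigma)_n$ is below $z_{\sigma\cat m}$ for all large $m$ and is therefore $\le0$.

Thus $T$ is well-founded if and only if $(w_n^\emptyset)_n\in X_{\downarrow0}$. Since the strictly increasing finite sequences form a tree isomorphic to $\N^{<\N}$, it follows from \cite[Section 27]{Kechris} that $X_{\downarrow0}$ is complete coanalytic, a contradiction.
\end{proof}

For the rest of this section, we assume that $X$ is not of measure type, that $X_{\downarrow0}$ is not complete coanalytic and that $(e_n)$ is a uniform basis, with coordinate functionals $e_n^*$ and projections $P_n$. As $P_nx\to x$ uniformly, the finite suprema of the vectors $|P_nx|$ form a Cauchy sequence. So the \emph{maximal function}
$$
x^\star=\bigvee_n|P_nx|
$$
exists in $X$. It satisfies $|x|\le x^\star$ and $(x+y)^\star\le x^\star+y^\star$, and \eqref{eq:max} gives $\norm{x^\star}\le C\norm x$.

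\begin{lemme}\label{lem:singular}
There is $f>0$ such that, for all $0\le g\le f$, $N\in\N$ and $\eps>0$, there are vectors $0\le u_m\uparrow g$ with $\norm{P_Nu_m}\le\eps$ for all $m$.
\end{lemme}

\begin{proof}
Let $\mu=\sum_n2^{-n}|e_n^*|/\norm{e_n^*}$. By \cite[Theorem 1.59]{AB}, its $\sigma$-order continuous component is given on $X^+$ by
$$
\mu_c(g)=\inf\big\{\sup\nolimits_m\mu(u_m)\;\big|\;0\le u_m\uparrow g\big\}.
$$
Since $X$ is not of measure type, $\mu_c(f)=0$ for some $f>0$, and then $\mu_c$ vanishes on $[0,f]$. It remains to note that, on $X^+$, $\norm{P_Nu}$ is bounded by a multiple of $\mu(u)$ that depends only on $N$.
\end{proof}

Fix such an $f$. The main step is to arrange that, in addition, the approximating vectors are nearly equal to their own maximal functions. We achieve this by letting a signed sum of successive blocks oscillate between $0$ and $g$. The sum stays bounded, which controls the maximal function inside each block, while its total variation grows.

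\begin{lemme}\label{lem:erosion}
For all $0\le g\le f$, $N\in\N$ and $\eps>0$, there are vectors $0\le U_m\uparrow g$ with
$$
\norm{P_NU_m}\le\eps\qquad\&\qquad\norm{U_m^\star-U_m}\le\eps
$$
for all $m$.
\end{lemme}

\begin{proof}
Fix $M\in\N$ with $1+3C+2C\norm g\le M\eps$. For $s\in\N^{<\N}$, we define integers $N_s$ and vectors $0\le A_s\le g$ and $0\le V_s\le Mg$, starting from $N_\emptyset=N$ and $A_\emptyset=V_\emptyset=0$. Given these for $s$, put
$$
R_s=Mg-V_s,\qquad c_s^0=R_s\wedge(g-A_s),\qquad c_s^1=R_s\wedge A_s.
$$
Let $k=|s|$ and let $i\in\{0,1\}$ be the parity of $k$. By Lemma~\ref{lem:singular}, we can choose $0\le u_{s\cat m}\uparrow c_s^i$ and then $N_{s\cat m}>N_s$ so that
$$
\norm{P_{N_s}u_{s\cat m}}\le2^{-k-2}\qquad\&\qquad\norm{u_{s\cat m}-P_{N_{s\cat m}}u_{s\cat m}}\le2^{-k-2}.
$$
Set $V_{s\cat m}=V_s+u_{s\cat m}$ and $A_{s\cat m}=A_s+(-1)^ku_{s\cat m}$. The required bounds are preserved.

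We claim that $V_{b|k}\uparrow Mg$ for some $b\in\N^\N$. If $s\subseteq t$, then $|A_t-A_s|\le V_t-V_s=R_s-R_t$, whence
$$
V_t+c_t^i\ge V_s+c_s^i\qquad(i=0,1).
$$
Fix $s$ and $i$, and put $y_t=(V_s+c_s^i-V_t)^+$ for $t\supseteq s$. These vectors decrease along extensions. If $|t|$ has parity $i$, then $y_{t\cat m}\le c_t^i-u_{t\cat m}$ and so $y_{t\cat m}\downarrow0$. By Lemma~\ref{lem:generic}, applied above $s$, we have $y_{b|k}\downarrow0$ for comeagre many $b\in[s]$. As there are only countably many pairs $(s,i)$, a single $b$ has this property for all of its initial segments $s$ and both values of $i$.

Let $y\ge0$ be a lower bound of the vectors $R_{b|k}$ and let $s$ be an initial segment of $b$. Then $y-R_s+c_s^i\le V_s+c_s^i-V_{b|k}$ for all $k$, and so $y\le R_s-c_s^i$ for $i=0,1$. Since
$$
c_s^0\vee c_s^1\ge R_s\wedge\tfrac12g\ge\tfrac1{2M}R_s,
$$
we obtain $y\le(1-\frac1{2M})R_s$. Hence $(1-\frac1{2M})^{-1}y$ is again a lower bound. By iteration, $y=0$, which proves the claim.

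Write $u_k=u_{b|k}$ and $N_k=N_{b|k}$, and consider the successive blocks
$$
v_k=(P_{N_k}-P_{N_{k-1}})u_k,
$$
which satisfy $\norm{u_k-v_k}\le2^{-k}$. Fix $m$ and put
$$
V=V_{b|m},\qquad V'=\sum_{k\le m}v_k,\qquad A'=\sum_{k\le m}(-1)^{k-1}v_k,\qquad r=\sum_{k\le m}|u_k-v_k|.
$$
Then $\norm r\le1$, and both $|V-V'|$ and $|A_{b|m}-A'|$ are at most $r$. In particular, $\norm{A'}\le\norm g+1$. If $N_{l-1}<n\le N_l$ with $l\le m$, then
$$
|P_nV'|\le\Big|\sum_{k<l}v_k\Big|+|P_nA'-P_{N_{l-1}}A'|\le V+r+2(A')^\star,
$$
and the final bound is clear for all other $n$. Therefore
$$
0\le V^\star-V\le r+2(A')^\star+(V-V')^\star,
$$
and the right hand side has norm at most $1+3C+2C\norm g$. Also, $\norm{P_NV}=\norm{P_N(V-V')}\le C$. So the vectors $U_m=V_{b|m}/M$ are as required.
\end{proof}

\begin{thm}\label{thm:null}
If $X$ is not of measure type and $X_{\downarrow0}$ is not complete coanalytic, then every uniform basis for $X$ has a null series.
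\end{thm}

\begin{proof}
We keep the above notation. Choose $N_\emptyset$ with $P_{N_\emptyset}f\ne0$, and choose $\eps_k>0$ with $2C\sum_{k\ge1}\eps_k<\norm{P_{N_\emptyset}f}$. Put $g_\emptyset=f$. Given $g_s$ and $N_s$ with $|s|=k-1$, apply Lemma~\ref{lem:erosion} to $g_s$, $N_s$ and $\eps_k$ to obtain $U_{s\cat m}\uparrow g_s$. Set $g_{s\cat m}=g_s-U_{s\cat m}$ and pick $N_{s\cat m}>N_s$ with
$$
\norm{U_{s\cat m}-P_{N_{s\cat m}}U_{s\cat m}}\le\eps_k.
$$
By Lemma~\ref{lem:generic}, there is $b\in\N^\N$ with $g_{b|k}\downarrow0$. Write $g_k$, $U_k$ and $N_k$ for the objects indexed by $b|k$, so that $U_k=g_{k-1}-g_k$.

The successive blocks $W_k=(P_{N_k}-P_{N_{k-1}})U_k$ satisfy $\norm{U_k-W_k}\le2\eps_k$. Hence $w=\sum_k(U_k-W_k)$ converges and $P_{N_0}(f-w)\ne0$. Concatenating the blocks $W_k$, we get a series $\sum_nc_ne_n$ with $c_n=0$ for $n\le N_0$. For $N_{l-1}<n\le N_l$, its $n$th partial sum $S_n$ satisfies
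$$
S_n-(f-w)=-g_{l-1}+\sum_{k\ge l}(U_k-W_k)+P_nW_l.
$$
Moreover, $|P_nW_l|\le g_{l-1}+(U_l^\star-U_l)+(U_l-W_l)^\star$. Thus
$$
|S_n-(f-w)|\le2g_{l-1}+\sum_{k\ge l}\Big((U_k^\star-U_k)+2(U_k-W_k)^\star\Big).
$$
The last series has positive terms with summable norms, so the right hand side decreases to $0$ as $l\to\infty$. It follows that $\sum_nc_ne_n$ order converges to $f-w$. The uniform expansion of $f-w$ does so too, but has a non-zero coefficient among its first $N_0$. The difference of the two series is a null series.
\end{proof}


\section{Elimination of null series}

We now turn to the converse. A null series gives rise to an element of $X^{**}$ that annihilates $\NN$. Since $\NN$ need not be norming, we cannot in general place the coordinate functionals of a basis in $\NN$. Instead, we shall build into the basis a single weak$^*$ null sequence that records all the limits needed to reach these functionals from $\NN$. The underlying idea is that of Banach's iterated weak$^*$ derived sets.

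\begin{lemme}\label{lem:weak}
Suppose that $\NN$ separates the points of $X$ and that $F\subseteq X^*$ is countable. Then there is a weak$^*$ null sequence $(\psi_j)$ in $X^*$ such that every $\xi\in\NN^\perp\subseteq X^{**}$ with $\xi(\psi_j)\to0$ vanishes on $F$ and on all the $\psi_j$.
\end{lemme}

\begin{proof}
Say that a weak$^*$ null sequence \emph{controls} $F$ if it has the stated property, and let $V$ be the set of all $\phi$ such that $\{\phi\}$ is controlled by some sequence.

Countably many weak$^*$ null sequences can be merged as follows: rescale the $i$th so that it is bounded by $2^{-i}$ and list all the terms in one sequence. The result is weak$^*$ null, and any $\xi$ that tends to $0$ along it tends to $0$ along each of the given sequences. Hence every countable subset of $V$ is controlled by one sequence. It follows that $V$ is a linear subspace, and clearly $\NN\subseteq V$.

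Suppose that $\phi_j\in V$ and $\phi_j\to\phi$ weak$^*$. Merge a sequence controlling $\{\phi_j\}_j$ with $(\phi_j-\phi)_j$. If $\xi\in\NN^\perp$ tends to $0$ along the result, then $\xi(\phi_j)=0$ for all $j$ and therefore $\xi(\phi)=0$. So $\xi$ vanishes on all terms of the merged sequence, which thus controls $\{\phi\}$.

This shows that $V$ is weak$^*$ sequentially closed. As $X$ is separable, $V$ is weak$^*$ closed by the Krein--\v Smulian theorem. Since $\NN$ is weak$^*$ dense, $V=X^*$.
\end{proof}

\begin{thm}\label{thm:exist}
If $X$ is of measure type and has a uniform basis, then $X$ is spanned by an order basis.
\end{thm}

\begin{proof}
Let $(s_n)$ be a uniform basis with coordinate functionals $s_n^*$. In case (1) of Lemma~\ref{lem:c0}, it has no null series and we are done. So let $v$, $(d_j)$ and $(\beta_j)$ be as in case (2). Apply Lemma~\ref{lem:weak} to $F=\{s_n^*\}_n$ to obtain $(\psi_j)$, and put $\theta_{2j}=\psi_j$ and $\theta_{2j-1}=0$.

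Define $D\colon c_0\to X$ and $B,\Theta\colon X\to c_0$ by
$$
Dz=\sum_jz_jd_j,\qquad Bx=\big(\beta_j(x)\big)_j,\qquad\Theta x=\big(\theta_j(x)\big)_j.
$$
Then $|Dz|\le\norm z_\infty v$ and $BD$ is the identity, so $X$ is the direct sum of $\ker B$ and $Dc_0$. Let $\iota_1,\iota_2$ be the natural isometries of $c_0$ onto its odd and even coordinates, and let $\pi_1,\pi_2$ be the corresponding restriction maps. Define $J\colon X\oplus c_0\to X$ and $L\colon X\to X$ by
\begin{align*}
J(x,z)&=x-DBx+D\big(\iota_1Bx+\iota_2(z-\Theta x)\big),\\
Ly&=y-DBy+D\pi_1By.
\end{align*}
Comparing components in $\ker B\oplus Dc_0$, we see that $J$ is an isomorphism with
$$
J^{-1}y=\big(Ly,\;\pi_2By+\Theta Ly\big).
$$
Furthermore, there is a constant $\kappa$ such that
\begin{equation}\label{eq:J}
|J(x,z)|\le|x|+\kappa\big(\norm x+\norm z_\infty\big)v.
\end{equation}

Let $\sigma_n=(1,\ldots,1,0,0,\ldots)$, with $n$ ones. This is a Schauder basis for $c_0$ with coordinate functionals $z\mapsto z_n-z_{n+1}$. Therefore
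$$
e_{2n-1}=J(s_n,0),\qquad e_{2n}=J(0,\sigma_n)=d_2+d_4+\dots+d_{2n}
$$
is a Schauder basis for $X$ with coordinate functionals
$$
e_{2n-1}^*=L^*s_n^*,\qquad e_{2n}^*=\beta_{2n}-\beta_{2n+2}+L^*(\theta_n-\theta_{n+1}).
$$
Expansions in $(s_n)$ converge uniformly. By \eqref{eq:J} applied to the remainders, so do expansions in $(e_n)$.

It remains to exclude null series. Suppose that $S_m=\sum_{n\le m}a_ne_n$ is order null. This sequence is norm bounded and so has a weak$^*$ cluster point $\xi\in X^{**}$. Then $\xi\in\NN^\perp$ and $\xi(e_n^*)=a_n$ for all $n$. For every $\phi\in X^*$, we have $\sum_j|\phi(d_j)|\le|\phi|(v)$ and hence
$$
L^*\phi-\phi=\sum_j\phi(d_j)(\beta_{2j-1}-\beta_j)\in\NN.
$$
Consequently,
$$
a_{2n-1}=\xi(s_n^*)\qquad\&\qquad a_{2n}=\xi(\theta_n-\theta_{n+1}).
$$
Now $|a_{2n}|d_2\le|S_{2n}-S_{2n-1}|$ and the right hand side is order null, so $a_{2n}\to0$. In particular, $\xi(\psi_j)=a_{4j}\to0$. By the choice of $(\psi_j)$, $\xi$ vanishes on all $s_n^*$ and all $\theta_n$. Thus $a_n=0$ for every $n$.
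\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2): By \cite[Theorem 1.1]{HOF}, the set $X_{\downarrow0}$ is Borel.

(2)$\Rightarrow$(3): By \cite[Theorem A]{MOC}, a spanning order basis is a uniform basis. It has no null series, so $X$ is of measure type by Theorem~\ref{thm:null}.

(3)$\Rightarrow$(1): Combine Theorem~\ref{thm:exist}, Proposition~\ref{prop:ae} and \cite[Theorem 1.1]{HOF}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
Let $(b_j)$ be a $\pi$-basis. Then $X_{\downarrow0}$ is Borel \cite[Section 2]{HOF}, so it suffices to show that $X$ is of measure type if and only if it is atomic.

If $X$ is atomic, take a maximal disjoint family of atoms, which is countable. Their coefficient functionals belong to $\NN$, and a weighted sum of these is strictly positive.

Conversely, let $\mu\in\NN$ be strictly positive and suppose that some $f>0$ dominates no atom. Each $b_j\le f$ then dominates arbitrarily many disjoint vectors $h>0$, and the corresponding numbers $\mu_h(f)$ sum to at most $\mu(f)$. So we can pick $0<h_j\le b_j$ with $\mu_{h_j}(f)\le2^{-j-1}\mu(f)$. Put $h_j=0$ if $b_j\not\le f$. The decreasing vectors $f_k=\big(f-k\sum_{j\le k}h_j\big)^+$ satisfy $\mu(f_k)\ge\mu(f)/2$, so they have a lower bound $>0$, which we may take to be some $b_j\le f$. By \eqref{eq:disj}, $h_j=b_j\wedge h_j\le f/k$ for all large $k$. This contradicts $h_j>0$.
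\end{proof}

\begin{rem}\label{rem:AM}
A separable AM-space is an $\mathcal L_\infty$-space and hence has a Schauder basis \cite{JRZ}. In an AM-space, \eqref{eq:max} is just the usual basis inequality, so every Schauder basis is uniform. The examples constructed in \cite[Section 4]{HOF} are atomic AM-spaces with countable $\pi$-bases. They are therefore spanned by order bases, and so Theorem~\ref{thm:main} applies at arbitrarily high levels of the hierarchy.
\end{rem}


\section{An order basis beyond the Fatou hierarchy}

The lattice used here is a scalar variant of the weighted tree lattices of \cite[Section 4]{MOC}.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For $s=(s_1,\ldots,s_k)\in\N^{<\N}$, put $\lambda_s=2^{-1-s_1-\dots-s_k}$. For each $\eps>0$, only finitely many $\lambda_s$ exceed $\eps$. Define weights by $w(\emptyset)=1$ and $w(s\cat n)=\lambda_s$, and observe that $w(s\cat n)\le w(s)/2$. Consider the AM-space of all functions $x\colon\N^{<\N}\to\R$ with
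$$
\norm x=\sup_tw(t)|x(t)|<\infty,
$$
and let $X$ be the closed linear span of the indicator functions $\chi_s$ of the sets $\{t\mid t\supseteq s\}$. Their linear span is a unital algebra of finitely valued functions and hence a sublattice. So $X$ is a separable AM-space. As $w(s\cat n)$ does not depend on $n$, every $x\in X$ satisfies
\begin{equation}\label{eq:cont}
\lim_nx(s\cat n)=x(s)\qquad(s\in\N^{<\N}).
\end{equation}

By \eqref{eq:cont}, $\sum_{n\le N}\chi_{s\cat n}\uparrow\chi_s$ in $X$ as $N\to\infty$. So, if $\phi$ is positive and $\sigma$-order continuous, then for every $k$
$$
\phi(\chi_\emptyset)=\sum_{|t|=k}\phi(\chi_t)\le2^{-k}\norm\phi,
$$
because any finite sum of distinct $\chi_t$ with $|t|=k$ has norm at most $2^{-k}$. Hence $\phi$ vanishes on all $\chi_s$ and $\phi=0$. Since the $\sigma$-order continuous functionals form a band, there are no non-zero ones.

Put $u_t=\chi_t/w(t)$ and let $x=\sum_tc_tu_t$ be a finite sum. The decay of the weights gives $\norm x\le2\max_t|c_t|$. Also, $c_\emptyset=x(\emptyset)$ and $c_{s\cat n}=\lambda_s\big(x(s\cat n)-x(s)\big)$, whence $\max_t|c_t|\le\frac32\norm x$. So $(u_t)$ is a basis for $X$ equivalent to the unit vector basis of $c_0$. Enumerate $\N^{<\N}$ as $t_1,t_2,\ldots$ and set
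$$
r_j=\sum_s\chi_{s\cat j}=\sum_s\lambda_su_{s\cat j},\qquad e_j=u_{t_j}+r_j.
$$
With respect to $(u_t)$, the $r_j$ have disjoint supports and coefficients at most $\frac12$. Thus $u_{t_j}\mapsto r_j$ defines an operator of norm at most $\frac12$ for the supremum norm of the coefficients. It follows that $(e_j)$ is also a basis for $X$ equivalent to the unit vector basis of $c_0$. By Remark~\ref{rem:AM}, it is a uniform basis.

Suppose that $\sum_ja_je_j$ order converges to $0$. Then its terms are order null, so there is $z_m\downarrow0$ such that, for each $m$, $|a_j|e_j\le z_m$ for all large $j$. Evaluating at $s\cat j$ and using \eqref{eq:cont}, we find that
$$
\limsup_j|a_j|\le\lim_jz_m(s\cat j)=z_m(s)
$$
for all $s$ and $m$. That is, $(\limsup_j|a_j|)\chi_\emptyset\le z_m$ for all $m$, and so $a_j\to0$. The series therefore converges in norm and hence uniformly. Its sum must be $0$, so all $a_j$ vanish.
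\end{proof}

By Theorem~\ref{thm:main}, the set $X_{\downarrow0}$ is complete coanalytic for this lattice.


\section{Order bases in spaces of continuous functions}

It remains to show that null series can be avoided in $C(K)$ once the spanning requirement is given up. We shall use an interpolating system whose later terms reproduce, on small Cantor sets placed densely, their own values on a neighbourhood of each node. A series that is small on some open set is then forced to be small at the nodes.

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
The lattice $C(K)$ has a countable $\pi$-basis, and it is atomic exactly when the isolated points of $K$ are dense. So the second assertion follows from Corollary~\ref{cor:pi} and Remark~\ref{rem:AM}. For the first, we may thus assume that there is a non-empty open set $O\subseteq K$ without isolated points.

\medskip
{\bf The system.} Fix a compatible metric on $K$, a countable dense set $Q\subseteq K$ and a dense sequence $(x_i)$ in $C(K)$. Choose points $q_s\in Q$ and pairwise disjoint Cantor sets $\Delta_s\subseteq O\setminus Q$, for $s\in\N$, such that for each $q\in Q$ and each non-empty open $W\subseteq O$ there are infinitely many $s$ with $q_s=q$ and $\Delta_s\subseteq W$. This can be done recursively: the $\Delta_s$ are nowhere dense, and a dense $G_\delta$ subset of $W$ contains a Cantor set.

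Let $K_s$ be the closure of an open ball around $q_s$, small enough to be disjoint from $\Delta_1\cup\dots\cup\Delta_s$, and let $\pi_s\colon\Delta_s\to K_s$ be a continuous surjection. By the Borsuk--Dugundji extension theorem, there is a linear operator $\Pi_s$ on $C(K)$ with
$$
\Pi_sy=y\circ\pi_s\text{ on }\Delta_s\qquad\&\qquad\norm{\Pi_sy}\le\sup\nolimits_{K_s}|y|.
$$
Let $\Pi_0$ be the identity.

We define finite sets $Q_k\subseteq Q$ and bounded finite rank operators $T_k$, starting from $Q_0=\emptyset$ and $T_0=0$. At stage $k\ge1$, we make the following choices.
\begin{enumerate}
\item A number $0<\eta_k\le2^{-k}$ such that $\Pi_sy$ varies by at most $2^{-k}$ over distances $\le\eta_k$, whenever $0\le s\le k$ and $y$ belongs to the relatively compact set $\{x_1,\ldots,x_k\}\cup\{T_{k-1}x\mid\norm x\le1\}$.
\item A finite set $Q_k\supseteq Q_{k-1}$ containing the first $k$ points of $Q$, and a continuous partition of unity $(h_q)_{q\in Q_k}$ with $h_q(q)=1$ and $h_q$ supported within distance $\eta_k$ of $q$.
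\item Disjointly supported continuous functions $\theta_{k,s}\colon K\to[0,1]$, for $1\le s\le k$, such that $\theta_{k,s}$ equals $1$ on $\Delta_s$, is supported within distance $\eta_k$ of $\Delta_s$, and vanishes on $Q_k\cup\Delta_{k+1}\cup K_s\cup\dots\cup K_{k+1}$.
\end{enumerate}
Put $\theta_k=\sum_s\theta_{k,s}$. For $q\in Q_k\setminus Q_{k-1}$, the contraction principle gives a unique $e_q\in C(K)$ with
\begin{equation}\label{eq:fix}
e_q=(1-\theta_k)h_q+\tfrac12\sum_{s\le k}\theta_{k,s}\Pi_se_q.
\end{equation}
Then $e_q(q')=\delta_{qq'}$ for $q'\in Q_k$, and
\begin{equation}\label{eq:echo}
e_q=\tfrac12e_q\circ\pi_s\quad\text{on }\Delta_s\qquad(s\le k).
\end{equation}
Finally, let
$$
T_kx=T_{k-1}x+\sum_{q\in Q_k\setminus Q_{k-1}}(x-T_{k-1}x)(q)\,e_q,
$$
so that $T_kx=x$ on $Q_k$. We claim that $(e_q)_{q\in Q}$, listed stage by stage, is an order basis.

\medskip
{\bf Existence of expansions.} Fix $x\in C(K)$ and put $r_k=x-T_kx$. The numbers
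$$
\om_k=2^{-k}(1+\norm x)+2\min_{i\le k}\norm{x-x_i}\quad(k\ge1),\qquad\om_0=\om_1+\norm x,
$$
decrease to $0$. By (1), for $0\le s\le k$, the function $\Pi_sr_{k-1}$ varies by at most $\om_k$ over distances $\le\eta_k$. Since $r_{k-1}$ vanishes on $Q_{k-1}$, \eqref{eq:fix} yields
\begin{equation}\label{eq:r}
\begin{split}
r_k={}&(1-\theta_k)\Big(r_{k-1}-\sum_{q\in Q_k}r_{k-1}(q)h_q\Big)\\
&+\sum_{s\le k}\theta_{k,s}\Big(r_{k-1}-\tfrac12\Pi_sr_{k-1}+\tfrac12\Pi_sr_k\Big).
\end{split}
\end{equation}
The first large bracket is bounded by $\om_k$. In particular, $|r_k|\le\om_k$ on $\Delta_{k+1}\cup K_{k+1}$, where $\theta_k=0$. This last bound also holds for $k=0$.

By \eqref{eq:echo}, the restriction of $r_k-\frac12\Pi_sr_k$ to $\Delta_s$ is the same for all $k\ge s-1$. Taking $k=s-1$, we see that it is bounded by $\frac32\om_{s-1}$. Hence, for $1\le s\le k$,
\begin{equation}\label{eq:near}
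\big|r_{k-1}-\tfrac12\Pi_sr_{k-1}\big|\le\tfrac32\om_{s-1}+\tfrac32\om_k\le3\om_{s-1}
\end{equation}
on the support of $\theta_{k,s}$.

For $1\le p\le k+1$, let $F_{k,p}$ be the set where $\theta_{k,s}=0$ for all $s<p$. By (3), it contains $K_s$ for $p\le s\le k+1$. So, by \eqref{eq:r} and \eqref{eq:near}, the number $m=\sup_{F_{k,p}}|r_k|$ satisfies $m\le3\om_{p-1}+\frac12m$. Thus
$$
|r_k|\le6\om_{p-1}\quad\text{on }F_{k,p},
$$
which is also true for $k=0$ and $F_{0,1}=K$.

Now let $y=\sum_{q\in A}r_{k-1}(q)e_q$ for some $A\subseteq Q_k\setminus Q_{k-1}$. By \eqref{eq:fix},
$$
|y|\le(1-\theta_k)\big(|r_{k-1}|+\om_k\big)+\tfrac12\sum_{s\le k}\theta_{k,s}\sup\nolimits_{K_s}|y|.
$$
For $p\le k$, the set $F=F_{k-1,p}\cap F_{k,p}$ contains $K_p,\ldots,K_k$. Therefore $\sup_F|y|\le\max\{7\om_{p-1},\frac12\sup_F|y|\}$, and so $|y|\le7\om_{p-1}$ on $F$.

Consider the series in which $e_q$ has coefficient $r_{k-1}(q)$ for $q\in Q_k\setminus Q_{k-1}$. We have shown that each partial sum ending in stage $k$ is within $13\om_{p-1}$ of $x$ on $F_{k-1,p}\cap F_{k,p}$. Taking $p=1$, we see that the partial sums are uniformly bounded. If $t\notin\bigcup_s\Delta_s$, then for each $p$ we have $t\in F_{k,p}$ for all large $k$, so the series converges to $x(t)$ at $t$. Since $\bigcup_s\Delta_s$ is meagre, the series order converges to $x$ by \cite{BT}.

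\medskip
{\bf Uniqueness.} Suppose that $\sum_qa_qe_q$ order converges to $0$ and put $S_k=\sum_{q\in Q_k}a_qe_q$. Then $S_k\to0$ pointwise on a comeagre set. Fix $q\in Q$ and $\eps>0$. By Baire's theorem, there are a non-empty open $W\subseteq O$ and $k_0$ such that $|S_k|\le\eps$ on $W$ for all $k\ge k_0$. Choose $s>k_0$ with $q_s=q\in Q_{s-1}$ and $\Delta_s\subseteq W$. For $k\ge s$, \eqref{eq:echo} gives
$$
\sup\nolimits_{K_s}|S_k-S_{s-1}|=2\sup\nolimits_{\Delta_s}|S_k-S_{s-1}|\le4\eps.
$$
Letting $k\to\infty$, we obtain $|S_{s-1}|\le4\eps$ on a dense subset of $K_s$ and hence at $q$.

But $S_k(q)$ is the same for all $k$ with $q\in Q_k$. As $\eps$ was arbitrary, each $S_k$ vanishes on $Q_k$. Since $S_k(q)=S_{k-1}(q)+a_q$ for $q\in Q_k\setminus Q_{k-1}$, induction on $k$ shows that all coefficients are zero.
\end{proof}

\end{document}
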